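\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Entropy Numbers and Widths of Embeddings of Besov Spaces on Quantum Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the orders of the entropy, approximation, Gelfand, Kolmogorov, Weyl and Bernstein numbers of the embedding $B^t_{p,u}(\T^d_\theta)\to L_q(\T^d_\theta)$, where $\T^d_\theta$ is a quantum torus and $1\le p,q\le\infty$. For high smoothness the orders are found for every $\theta$, and they depend on a lattice point count attached to $\theta$. For low smoothness we find the orders if $\theta$ is badly approximable, and the exponents of decay for almost every $\theta$.
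\end{abstract}

\section{Introduction}

Let $T:X\to Y$ be a bounded linear operator between complex Banach spaces and let $U_X$ be the unit ball of $X$. The entropy number $e_n(T)$ is the infimum of all $\varepsilon>0$ for which $2^{n-1}$ balls of radius $\varepsilon$ cover $T(U_X)$. The approximation, Gelfand, Kolmogorov, Weyl and Bernstein numbers are
\begin{gather*}
a_n(T)=\inf_{\rank A<n}\|T-A\|,\qquad c_n(T)=\inf_{\codim E<n}\|T|_E\|,\\
d_n(T)=\inf_{\dim F<n}\ \sup_{x\in U_X}\dist(Tx,F),\\
x_n(T)=\sup_{\|A:\ell_2\to X\|\le1}a_n(TA),\qquad
b_n(T)=\sup_{\dim E=n}\ \inf_{0\ne x\in E}\frac{\|Tx\|}{\|x\|}.
\end{gather*}
We write $s_n$ for any of these six quantities. Each is non-increasing in $n$, is at most $\|T\|$ and satisfies $s_n(BTA)\le\|B\|\,s_n(T)\,\|A\|$. With the exception of $b_n$ they are additive, that is, $s_{n+m-1}(S+T)\le s_n(S)+s_m(T)$; see \cite{Pi1,Pi2,Pi3}.

For embeddings of Sobolev and Besov spaces on a cube or on the torus $\T^d$, the orders of these numbers are known. The result for entropy numbers goes back to Birman and Solomyak \cite{BS}, see also \cite{ET}. The results for $a_n$, $c_n$ and $d_n$ rest on work of Maiorov \cite{Ma}, Kashin \cite{Ka} and Gluskin \cite{Gl}, and are collected in \cite{Vy}. Weyl numbers were treated by Lubitz \cite{Lu} and K\"onig \cite{Ko}, and Bernstein numbers, including low smoothness, by Nguyen \cite{Ng}.

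Here we study the same problem on the quantum torus $\T^d_\theta$. Sobolev and Besov spaces on $\T^d_\theta$ were investigated systematically by Xiong, Xu and Yin \cite{XXY}, who proved continuous and compact embeddings with the classical exponents. Further embedding theorems and a Nikol'skii inequality were obtained in \cite{RST,STTZ1,STTZ2,STTZ3}. Much less is known about the degree of compactness. Kerr \cite{Ke} computed the metric dimension of quantum tori, which corresponds to the exponent of the Kolmogorov numbers for $p=q=\infty$ and $t=1$. The finite-dimensional noncommutative problem, for identities between Schatten classes, was studied by Hinrichs, Prochno and Vyb\'iral \cite{HPV1,HPV2} and by Prochno and Strzelecki \cite{PS}. To our knowledge, the orders for $p\ne q$ have not been determined for any irrational $\theta$. We determine them for all six quantities, apart from some limiting cases. They differ in general from the classical orders.

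Section \ref{sec2} contains the statements. In Section \ref{sec3} we collect auxiliary results on polynomials, and in Section \ref{sec4} we estimate Gaussian polynomials. Section \ref{sec5} treats a single frequency scale. The scales are combined in Section \ref{sec6}.

\subsection*{Notation}
We put $a_+=\max(a,0)$ and $1/p+1/p'=1$. The symbol $|\cdot|$ denotes the Euclidean norm or the cardinality of a set. If $\Lambda$ is a discrete subgroup of a Euclidean space, then $\det\Lambda$ is its covolume in its linear span, with $\det\{0\}=1$, and $\Lambda^*$ is its dual lattice in that span. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $n$, of $N$ and of the elements under consideration, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constants depend on $\theta$ only where a hypothesis on $\theta$ is made.

\section{The main results}\label{sec2}

Let $d\ge2$ and let $\theta$ be a real skew-symmetric $d\times d$ matrix. The von Neumann algebra $L_\infty(\T^d_\theta)$ is generated by unitaries $W_k$, $k\in\Z^d$, with
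\[
W_kW_l=e^{\pi i\la k,\theta l\ra}\,W_{k+l}.
\]
It has a faithful normal tracial state $\tau$ with $\tau(W_k)=0$ for $k\ne0$. Let $L_p=L_p(\T^d_\theta)$ be the associated spaces, with norm $\|x\|_p=\tau(|x|^p)^{1/p}$. We put $\la x,y\ra=\tau(y^*x)$ and $\hat x(k)=\la x,W_k\ra$.

Fix an even function $\chi\in C^\infty(\R^d)$ with $0\le\chi\le1$, $\chi(k)=1$ for $|k|\le1$ and $\chi(k)=0$ for $|k|\ge2$. For $N\ge1$ and $j\in\N$ let
\[
V_Nx=\sum_k\chi(k/N)\,\hat x(k)\,W_k,\qquad \Delta_0=V_1,\qquad \Delta_j=V_{2^j}-V_{2^{j-1}}.
\]
For $t>0$ and $1\le p,u\le\infty$, the Besov space $B^t_{p,u}(\T^d_\theta)$ consists of all $x\in L_p$ for which the norm $\|(2^{jt}\|\Delta_jx\|_p)_{j\ge0}\|_{\ell_u}$ is finite, see \cite{XXY}. We consider
\[
id:B^t_{p,u}(\T^d_\theta)\to L_q(\T^d_\theta),\qquad \sigma=\frac td,\qquad \gamma=\Big(\frac1p-\frac1q\Big)_+ .
\]
The matrix $\theta$ enters the results through the two functions
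\begin{align*}
\nu(N)&=\big|\{(k,m)\in\Z^d\times\Z^d:\ |k|\le N,\ |\theta k-m|\le1/N\}\big|,\\
\kappa(N)&=\big(N^d\,\nu(N)\big)^{1/2}.
\end{align*}
We always have $N^{d/2}\le\kappa(N)\lesssim N^d$.

To each of the six quantities we attach two numbers $f$ and $h$. With
\[
f_0=\frac1{\max(p,2)}-\frac1{\max(q,2)},\qquad f_1=\frac1{\min(p,2)}-\frac1{\min(q,2)}
\]
they are given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
s_n & f & h\\ \hline
e_n & 0 & 1\\
c_n & (f_0)_+ & (2/p-1)_+\\
d_n & (f_1)_+ & (1-2/q)_+\\
a_n & \max(f_0,f_1,0) & \min(2/p-1,\,1-2/q)_+\\
x_n & f_0 & 1\text{ if }p\le q,\quad (1-2/p)_+\text{ if }p>q\\
b_n & \min(f_0,0) & 1\text{ if }p\le q,\quad (1-2/p)_+\text{ if }p>q
\end{array}
\]
In every row $f\le\gamma$, and $h>0$ whenever $f<\gamma$. We put
\[
g=(\gamma-f)/h\quad\text{if }f<\gamma,\qquad g=0\quad\text{if }f=\gamma .
\]
Then $\gamma\le f_++g\le1$. The first theorem needs no hypothesis on $\theta$. Its condition on the smoothness holds in particular for $t>d$.

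\begin{theorem}\label{main1}
Let $1\le p,q,u\le\infty$ and $\sigma>f_++g$. If $s_n=a_n$, let $(p,q)\ne(1,\infty)$. Then for every $\theta$
\[
s_n(id)\asymp n^{-\sigma}\,\kappa(n^{1/d})^{f},\qquad n\in\N,
\]
with constants independent of $\theta$.
\end{theorem}

The second theorem includes low smoothness. For $\frac12\le\beta<1$ we put
\[
\alpha(\beta)=\min\Big(\sigma-\beta f,\ \frac{\sigma-\beta\gamma}{1-\beta h}\Big).
\]

\begin{theorem}\label{main2}
Suppose that $\kappa(N)\asymp N^{d\beta}$ for some $\frac12\le\beta<1$. Let $1\le p,q,u\le\infty$, $\sigma>\beta\gamma$ and $\sigma\ne\beta f+g$. Then
\[
s_n(id)\asymp n^{-\alpha(\beta)},\qquad n\in\N .
\]
\end{theorem}

We call $\theta$ badly approximable if $|k|\dist(\theta k,\Z^d)\gtrsim1$ for all $k\in\Z^d\setminus\{0\}$. Then the vectors $k$ counted by $\nu(N)$ have mutual distances $\gtrsim N$. So $\nu$ is bounded, and Theorem \ref{main2} applies with $\beta=\frac12$. Examples are direct sums of $2\times2$ blocks whose off-diagonal entries are quadratic irrationals.

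\begin{corollary}\label{main3}
Let $1\le p,q,u\le\infty$.

{\rm (i)} For almost every $\theta$ we have $s_n(id)=n^{-\alpha(1/2)+o(1)}$ for all $\sigma>\gamma/2$.

{\rm (ii)} Suppose that $\bar\beta:=\limsup_{N\to\infty}\frac{\log\kappa(N)}{d\log N}<1$ and $\sigma>\bar\beta\gamma$. If $s_n$ is one of $e_n,a_n,c_n,d_n$, then
\[
\liminf_{n\to\infty}\frac{\log(1/s_n(id))}{\log n}=\alpha(\bar\beta).
\]
If $d=2$ and $\theta_{12}$ is irrational with irrationality exponent $\mu$, then $\bar\beta=1-1/\mu$.
\end{corollary}

\begin{remark}
(i) The orders do not depend on $u$. Hence they hold for every space between $B^t_{p,1}$ and $B^t_{p,\infty}$, in particular for the Sobolev spaces of \cite{XXY}.

(ii) The condition $\sigma>\beta\gamma$ in Theorem \ref{main2} is necessary for compactness, see \eqref{row} and \eqref{transfer}.

(iii) Three questions are left open. We do not determine the exact order at the limiting value $\sigma=\beta f+g$. For low smoothness and irregular $\kappa$ we only have the exponents in Corollary \ref{main3}. Finally, for $a_n$ with $(p,q)=(1,\infty)$ our proof of Theorem \ref{main1} requires
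\begin{equation}\label{H}
\kappa(N)\log(2N)\lesssim N^d,\qquad N\ge1 .
\end{equation}
\end{remark}

The proofs use Maiorov's dyadic decomposition and the random methods of Kashin and Gluskin. No reduction to sequence spaces is made. We work directly with the polynomials of degree $N$ and show that they behave like block diagonal matrices with blocks of size $N^d/\kappa(N)$. To bound Bernstein numbers from above we follow Nguyen \cite{Ng} and pass through Weyl numbers by an inequality of Pietsch.

\subsection*{Comparison with the commutative case}
If $\theta$ has rational entries, then $\kappa(N)\asymp N^d$ and Theorem \ref{main1} gives the classical order $n^{-\sigma+f}$. Otherwise the points $\theta k$ are equidistributed in an infinite closed subgroup of $\T^d$, so that $\kappa(N)=o(N^d)$. Thus for $f\ne0$ the classical order occurs only for rational $\theta$. For badly approximable $\theta$ it is replaced by $n^{-\sigma+f/2}$.

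For entropy numbers, the Birman--Solomyak order $n^{-\sigma}$ holds for every $\theta$ in the whole classical range $\sigma>\gamma$. If $\theta$ is badly approximable, there is in addition the range $\gamma/2<\sigma<\gamma$, where
\[
e_n(id)\asymp n^{-(2\sigma-\gamma)} .
\]

As an example, let $d=2$ and $\theta_{12}=\sqrt2$. Then $a_n(id:W^1_2\to L_\infty)\asymp n^{-1/4}$. In particular, the non-embedding of $W^1_2$ stated in \cite[Theorem 3.2]{Ro} has to be read with the Wiener algebra as the target. For the $C^*$-algebra it does not hold for all $\theta$.

\section{Polynomials on quantum tori}\label{sec3}

Let $\cT_N$ be the span of the $W_k$ with $|k|\le N$. For $v\in\T^d=\R^d/\Z^d$ let $\pi_v$ be the trace preserving automorphism with $\pi_v(W_k)=e^{2\pi i\la k,v\ra}W_k$. Suppose that $\varphi$ is smooth and vanishes outside the ball of radius $2$. By Poisson's formula, the Fourier multiplier with symbol $\varphi(k/N)$ equals $\int K(v)\pi_v\,dv$ with $\|K\|_{L_1(\T^d)}\lesssim\|\varphi\|_{C^{d+1}}$. Hence the operators $V_N$ are uniformly bounded on every $L_p$, and
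\begin{equation}\label{bernstein}
\|\pi_v(x)-x\|_\infty\lesssim N|v|\,\|x\|_\infty,\qquad x\in\cT_N .
\end{equation}
In Sections \ref{sec3}--\ref{sec5} we fix $N\ge1$ and write $\nu=\nu(N)$, $\kappa=\kappa(N)$.

\subsection{A lattice attached to $\theta$}
Consider the lattice
\[
\Gamma=\big\{\big(k/N,\ N(\theta k-m)\big):\ k,m\in\Z^d\big\}\subset\R^d\times\R^d .
\]
Taking differences, we see that a ball of radius $\frac12$ contains at most $\nu$ points of $\Gamma$. Covering by small balls we obtain in the same way
\begin{equation}\label{count}
\nu\asymp\big|\{\mathbf x\in\Gamma:|\mathbf x|\le\tfrac12\}\big|\asymp\sum_{\mathbf x\in\Gamma}e^{-\pi|\mathbf x|^2/2},
\qquad \nu(AN)\lesssim A^d\nu(N)\quad(A\ge1).
\end{equation}
Let $S(a,b)=(b,a)$ and $[\mathbf x,\mathbf x']=\la\mathbf x,S\mathbf x'\ra$. For the points of $\Gamma$ given by $(k,m)$ and $(k',m')$, this symmetric form equals $-\la k,m'\ra-\la k',m\ra$. So it is even and unimodular on $\Gamma$. The same form governs Morita equivalence of quantum tori \cite{RS}.

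A sublattice is called isotropic if the form vanishes on it identically, and primitive if it is the intersection of $\Gamma$ with a subspace. The next proof uses an exchange step in the spirit of Kneser's neighbouring lattices \cite{Kn}.

\begin{lemma}\label{iso}
There is a primitive isotropic sublattice $\Lambda\subset\Gamma$ of rank $d$ with $\det\Lambda\lesssim1/\nu$.
\end{lemma}

\begin{proof}
The points with $k=0$ form a primitive isotropic sublattice of rank $d$. Among all such sublattices let $\Lambda$ have the least determinant, and let $E$ be its span. Then $SE=E^\perp$. Therefore, for $\mathbf x\in\Gamma$, the functional $[\mathbf x,\cdot]$ has norm $\dist(\mathbf x,E)$ on $E$. Since $\Lambda$ is primitive and the form is unimodular, these functionals make up all of $\Lambda^*$.

Choose $\mathbf x\in\Gamma$ so that $\delta=\dist(\mathbf x,E)$ is the length of a shortest non-zero vector of $\Lambda^*$. There is $\mathbf v\in\Lambda$ with $[\mathbf x,\mathbf v]=1$. Let $\Lambda_0$ be the kernel of $[\mathbf x,\cdot]$ in $\Lambda$ and let $E_0$ be its span. Then $\Lambda=\Lambda_0\oplus\Z\mathbf v$ and $\det\Lambda=\delta^{-1}\det\Lambda_0$.

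Put $\mathbf x'=\mathbf x-\frac12[\mathbf x,\mathbf x]\mathbf v\in\Gamma$. The lattice $\Lambda'=\Lambda_0\oplus\Z\mathbf x'$ is isotropic of rank $d$. Let $\mathbf e\in E$ be a unit vector orthogonal to $E_0$. The annihilator of $E_0$ with respect to $[\cdot,\cdot]$ is $E_0\oplus\R\mathbf e\oplus\R S\mathbf e$. Hence $\mathbf x'\in E_0+a\mathbf e+bS\mathbf e$ with $|b|=\delta$. From $0=[\mathbf x',\mathbf x']=2ab$ we get $a=0$, and so
\[
\det\Lambda'=\delta\det\Lambda_0=\delta^2\det\Lambda .
\]
The primitive lattice with the same span as $\Lambda'$ has determinant at most $\det\Lambda'$. By minimality, $\delta\ge1$.

Consequently all points of $\Gamma$ of norm at most $\frac12$ lie in $\Lambda$, and $\Lambda^*$ is $1$-separated. By \eqref{count} and Poisson's formula,
\[
\nu\lesssim\sum_{\mathbf x\in\Lambda}e^{-\pi|\mathbf x|^2}
=\frac1{\det\Lambda}\sum_{\mathbf y\in\Lambda^*}e^{-\pi|\mathbf y|^2}\lesssim\frac1{\det\Lambda}.\qedhere
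\]
\end{proof}

\subsection{Concentrated polynomials}

\begin{lemma}\label{conc}
There is $\xi=\xi^*\in\cT_N$ with $\|\xi\|_2=1$ and $\|\xi^2\|_2^2\gtrsim\kappa$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $\tilde\Lambda$ be the set of pairs $(k,m)$ that correspond to the lattice of Lemma \ref{iso}. Let $R\subset\Z^d$ be the group of their first components. Put $F=\operatorname{span}R$, $r=\dim F$ and $Z_F=F\cap\Z^d$. The group $\{m:(0,m)\in\tilde\Lambda\}$ is primitive of rank $d-r$, and by isotropy it is orthogonal to $F$. So it equals $F^\perp\cap\Z^d$, which has the same determinant as $Z_F$.

The formula $\psi(l,k)=\la l,m\ra$, for $l\in F$ and $(k,m)\in\tilde\Lambda$, therefore determines a bilinear form on $F$. It is skew by isotropy, and it is integral on $Z_F\times R$. Define operators $B$ and $A$ on $F$ by
\[
\la l,Bk\ra=\la l,\theta k\ra-\psi(l,k),\qquad A=(N^{-4}I+B^{\top}B)^{1/4}.
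\]
The orthogonal projection along $\{0\}\times F^\perp$ maps $\Lambda$ onto $\{(k/N,NBk):k\in R\}$. Hence
\begin{equation}\label{det}
\begin{split}
\det\Lambda&=N^{d-r}\det Z_F\cdot\det R\cdot\det(N^{-2}I+N^2B^\top B)^{1/2}\\
&=N^d\det Z_F\,\det R\,(\det A)^2 .
\end{split}
\end{equation}

{\it Step 2.} Let $L$ be maximal among the groups with $R\subset L\subset Z_F$ and $\psi(L,L)\subset\Z$. If $l\in Z_F$ and $\psi(l,L)\subset\Z$, then $l\in L$, since $\psi(l,l)=0$. So $\psi$ embeds $Z_F/L$ into the dual of the finite group $L/R$. This gives $(\det L)^2\le\det Z_F\det R$.

Put $P=\{k\in L:|Ak|\le\frac12\}$. For $k,l\in P$ we have $|k|\le N/2$ and $|\la k,Bl\ra|\le\frac14$, because $\|A^{-1}BA^{-1}\|\le1$. Minkowski's theorem in van der Corput's counting form, \eqref{det} and Lemma \ref{iso} yield
\[
|P|\gtrsim\frac1{\det A\,\det L}\ge\Big(\frac{N^d}{\det\Lambda}\Big)^{1/2}\gtrsim\kappa .
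\]
The ellipsoid $\{|Ak|\le1\}$ is covered by $9^r$ translates of $\{|Ak|\le\frac14\}$, so $|P+P|\le9^r|P|$.

{\it Step 3.} Let $l_1,\dots,l_r$ be a basis of $L$. For $k=\sum k_il_i\in L$ put
\[
\tilde W_k=(-1)^{\sum_{i<j}k_ik_j\psi(l_i,l_j)}\,W_k .
\]
Then $\tilde W_k^*=\tilde W_{-k}$ and $\tilde W_k\tilde W_l=e^{\pi i\la k,Bl\ra}\tilde W_{k+l}$. The element $y=\sum_{k\in P}\tilde W_k$ is self-adjoint, and $\|y\|_2^2=|P|$. We have $y^2=\sum_{k\in P+P}\lambda_k\tilde W_k$ with $\sum_k\operatorname{Re}\lambda_k\ge|P|^2\cos\frac\pi4$. By the Cauchy--Schwarz inequality, $\|y^2\|_2^2\gtrsim|P|^3$. Take $\xi=y/\|y\|_2$.
\end{proof}

The opposite estimate is obtained by Weyl's differencing.

\begin{lemma}\label{nik}
For $1\le p,q\le\infty$ we have $\|V_N:L_p\to L_q\|\lesssim\kappa^\gamma$. In particular, $\|x\|_q\lesssim\kappa^\gamma\|x\|_p$ for $x\in\cT_N$.
\end{lemma}

\begin{proof}
We let $L_\infty$ act on $L_2$ by left multiplication. Put $w(k)=e^{-\pi|k|^2/N^2}$, $Z_k=W_k\otimes W_{-k}$ and $H=\sum_kw(k)Z_k=H^*$. For unit vectors $\zeta,\zeta'\in L_2$,
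\[
\sum_kw(k)\,|\la W_k\zeta,\zeta'\ra|^2=\la H(\zeta\otimes\zeta'),\zeta'\otimes\zeta\ra\le\|H\| .
\]
The coefficient of $Z_l$ in $H^2$ is $\sum_kw(k)w(l-k)e^{2\pi i\la k,\theta l\ra}$. By Poisson's formula its modulus is at most
\[
2^{-d/2}N^d\,e^{-\pi|l|^2/(2N^2)}\sum_{m\in\Z^d}e^{-\pi N^2|\theta l-m|^2/2}.
\]
We sum over $l$ and use \eqref{count} to get $\|H\|^2\lesssim N^d\nu=\kappa^2$. The Cauchy--Schwarz inequality now gives $\|x\|_\infty\lesssim\kappa^{1/2}\|x\|_2$ on $\cT_N$. Since $\|x\|_2^2\le\|x\|_1\|x\|_\infty$, also $\|x\|_\infty\lesssim\kappa\|x\|_1$ on $\cT_N$. As $\kappa(2N)\lesssim\kappa$, we obtain $\|V_N:L_1\to L_\infty\|\lesssim\kappa$. Interpolation with the bounds on $L_r$, $1\le r\le\infty$, settles the case $p\le q$. The case $p>q$ follows from $\|x\|_q\le\|x\|_p$.
\end{proof}

By these two lemmas, $\kappa(N)$ is equivalent to the supremum of $\|x\|_\infty^2/\|x\|_2^2$ over $\cT_N$, which increases with $N$. Together with \eqref{count} this shows
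\begin{equation}\label{growth}
\kappa(N)\lesssim\kappa(AN)\lesssim A^d\kappa(N),\qquad A\ge1 .
\end{equation}
From now on $\xi$ is the element of Lemma \ref{conc} and $z=\xi^2\in\cT_{2N}$. Since $\|z\|_1=1$,
\begin{equation}\label{z}
\|z\|_2^2\asymp\kappa,\qquad \|z\|_r\lesssim\kappa^{1-1/r}\quad(1\le r\le\infty).
\end{equation}
For $|l|\le4N$ and $v\in\T^d$ let $z_{l,v}=W_l\pi_v(z)\in\cT_{6N}$. These elements have the same norms as $z$.

\begin{lemma}\label{frame}
{\rm (i)} For $x\in L_2$ we have
\[
\sum_{|l|\le4N}\int_{\T^d}|\la x,z_{l,v}\ra|^2\,dv\le\|x\|_2^2\,\|z\|_2^2,
\]
with equality if $x\in\cT_{2N}$.

{\rm (ii)} Let $2\le r\le\infty$ and let $A:\ell_2\to\cT_{2N}$ be a bounded operator. Its Hilbert--Schmidt norm as an operator into $L_2$ satisfies
\[
\|A\|_{HS}^2\lesssim N^d\kappa^{2/r-1}\,\|A:\ell_2\to L_r\|^2 .
\]
\end{lemma}

\begin{proof}
The integral in (i) equals $\sum_k|\hat z(k)|^2|\hat x(k+l)|^2$, and (i) follows. Let $(\delta_i)$ be an orthonormal basis of $\ell_2$. Then $\sum_i|\la A\delta_i,z_{l,v}\ra|^2\le\|A:\ell_2\to L_r\|^2\|z\|_{r'}^2$. We sum over $l$, integrate over $v$ and apply (i) and \eqref{z}.
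\end{proof}

\section{Gaussian polynomials}\label{sec4}

Let $G_N=\sum_{|k|\le N}g_kW_k$ with independent standard complex Gaussian variables $g_k$. Wick's formula gives $\E\,\tau((G_N^*G_N)^j)\le j!\,(\dim\cT_N)^j$. Hence
\begin{equation}\label{gauss-r}
\E\|G_N\|_r\lesssim(rN^d)^{1/2}\quad(2\le r<\infty),\qquad \E\|G_N\|_\infty\lesssim\big(N^d\log(2\kappa)\big)^{1/2},
\end{equation}
with constants independent of $r$. The second estimate follows from the first and Lemma \ref{nik} with $r=2+\log\kappa$. For low smoothness we have to remove the logarithm. We do this by showing that the operator norm on $\cT_N$ can be read off from matrices of size about $N^d/\kappa$.

Put $\omega(l)=\chi(l/(5N))$ and consider the positive operator
\[
\Omega=\sum_l\omega(l)\,\la\,\cdot\,,W_l\xi\ra\,W_l\xi
\]
on $L_2$. We denote the usual trace of operators on $L_2$ by $\tr$.

\begin{lemma}\label{omega}
{\rm (i)} We have $\tr\Omega\asymp N^d$ and $\|\Omega\|\lesssim\kappa$. For some $c>0$, at least $cN^d/\kappa$ eigenvalues of $\Omega$ exceed $c\kappa$.

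{\rm (ii)} There are an orthogonal projection $Q$ on $L_2$ with $\rank Q\lesssim N^d/\kappa$ and a set $\mathcal V\subset\T^d$ with $|\mathcal V|\lesssim N^d$ such that
\[
\|x\|_\infty\lesssim\max_{v\in\mathcal V}\|Q\,\pi_v(x)\,Q\|,\qquad x\in\cT_N .
\]
\end{lemma}

\begin{proof}
{\it Step 1.} The estimate of the trace is clear. The bound for $\|\Omega\|$ is dual to the inequality $\|x\|_\infty\lesssim\kappa^{1/2}\|x\|_2$ on $\cT_{10N}$. Since $|\la W_m\xi,\xi\ra|=|\hat z(m)|$, we have
\[
b(k):=\tr(\Omega W_k\Omega W_k^*)=\sum_{l,m}|\hat z(m)|^2\,\omega(l)\,\omega(k+l-m).
\]
The right-hand side is a smooth even function of $k\in\R^d$. Its derivatives of order $j$ are $\lesssim\kappa N^{d-j}$. The terms with $|l|\le N$ show that $b(k)\gtrsim\kappa N^d$ for $|k|\le2N$. In particular $\tr\Omega^2\gtrsim\kappa N^d$. The eigenvalues below $c\kappa$ contribute at most $c\kappa\tr\Omega$ to $\tr\Omega^2$, and each of the others contributes $\lesssim\kappa^2$. This proves (i).

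{\it Step 2.} Let $\Psi$ be the Fourier multiplier with symbol $\chi(k/N)/b(k)$. By Step 1, $\|\Psi:L_1\to L_1\|\lesssim(\kappa N^d)^{-1}$. For $x\in\cT_N$ and $y\in L_1$, expansion into Fourier series gives
\begin{equation}\label{repr}
\tau(xy)=\int_{\T^d}\tr\big(\Omega\,\pi_v(x)\,\Omega\,\pi_v(\Psi y)\big)\,dv .
\end{equation}
Write $\Psi y=y_1^*y_2$ with $y_i\in L_\infty$ and $\|y_i\|_2^2=\|\Psi y\|_1$. Since $\int\pi_v(y_i^*y_i)\,dv=\|y_i\|_2^2\,1$, we have $\int\|\pi_v(y_i)\Omega^{1/2}\|_{HS}^2\,dv=\|\Psi y\|_1\tr\Omega$. The Cauchy--Schwarz inequality yields
\[
\int_{\T^d}\tr\big|\Omega^{1/2}\pi_v(\Psi y)\,\Omega^{1/2}\big|\,dv\le\|\Psi y\|_1\tr\Omega\lesssim\kappa^{-1}\|y\|_1 .
\]
So \eqref{repr} implies $\|x\|_\infty\lesssim\kappa^{-1}\sup_v\|\Omega^{1/2}\pi_v(x)\,\Omega^{1/2}\|$.

{\it Step 3.} Let $0<\delta<1$. Let $Q$ be the spectral projection of $\Omega$ for $[\delta\kappa,\infty)$, so that $\rank Q\lesssim N^d/(\delta\kappa)$. Let $\mathcal V$ be a $(\delta/N)$-net in $\T^d$ with $|\mathcal V|\lesssim(N/\delta)^d$. By Step 2, part (i) and \eqref{bernstein},
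\[
\|x\|_\infty\le C\max_{v\in\mathcal V}\|Q\pi_v(x)Q\|+C\delta^{1/2}\|x\|_\infty
\]
with $C$ independent of $\delta$. We choose $\delta$ so that $C\delta^{1/2}\le\frac12$.
\end{proof}

\begin{proposition}\label{gauss}
We have $\E\|G_N\|_\infty\lesssim(N^d+\kappa\log(2N))^{1/2}$. In particular, \eqref{H} implies $\E\|G_N\|_\infty\lesssim N^{d/2}$.
\end{proposition}

\begin{proof}
Let $\zeta,\zeta'$ run through a $\frac14$-net of the unit sphere of the range of $Q$, with at most $9^{2\rank Q}$ points, and let $v\in\mathcal V$. By Lemma \ref{omega}, $\|G_N\|_\infty\lesssim\max|\la\pi_v(G_N)\zeta,\zeta'\ra|$. Each of these Gaussian variables has variance $\lesssim\kappa$ by Lemma \ref{nik}. The logarithm of their number is $\lesssim N^d/\kappa+\log(2N)$. The usual bound for a Gaussian maximum gives the claim.
\end{proof}

\section{Entropy numbers and widths of the operators $V_N$}\label{sec5}

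\subsection{Tools from operator theory}
We shall use the following known facts. For (F1)--(F3) see \cite[Chapters 11, 12]{Pi1}, \cite[Chapter 2]{Pi2} and \cite[Section 1.3]{ET}.
\begin{description}
\item[(F1)] We have $x_n\le c_n\le a_n$, $d_n\le a_n$ and, by comparison of volumes, $b_n\le3e_n$. If the domain is a Hilbert space, then $a_n=c_n$. For compact operators between Hilbert spaces, $a_n,c_n,d_n,x_n,b_n$ are the singular values. For finite rank operators, passing to the dual operator interchanges $c_n$ and $d_n$. An isometric enlargement of the target does not change $c_n,x_n,b_n$, and changes $e_n$ by at most a factor $2$.
\item[(F2)] We have $e_{n+m-1}(ST)\le e_n(S)e_m(T)$. If $\rank T=m$, then $e_n(T)\le4\cdot2^{-(n-1)/(2m)}\|T\|$. The identity of an $m$-dimensional space has $e_n\ge2^{-(n-1)/(2m)}$.
\item[(F3)] Entropy numbers interpolate if the domain or the target is fixed. In our setting, for $1\le p<q\le\infty$,
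\begin{align*}
e_n(T:L_p\to L_\infty)&\lesssim e_n(T:L_1\to L_\infty)^{1/p}\,\|T:L_\infty\to L_\infty\|^{1-1/p},\\
e_n(T:L_p\to L_q)&\lesssim e_n(T:L_p\to L_\infty)^{1-p/q}\,\|T:L_p\to L_p\|^{p/q}.
\end{align*}
\item[(F4)] (Carl \cite{Ca}) For $a>0$ we have $\max_{k\le n}k^ae_k(T)\le C_a\max_{k\le n}k^ac_k(T)$, and the same holds with $d_k$ in place of $c_k$.
\item[(F5)] (Pietsch \cite{Pi3}) We have $b_{2n-1}(T)\le e\,\big(\prod_{k=1}^nx_k(T)\big)^{1/n}$.
\end{description}
In the last two facts $X$ is a finite-dimensional Hilbert space $H$ equipped with a second norm, and $G,G^1,G^2,\dots$ are independent standard Gaussian vectors in $H$.
\begin{description}
\item[(F6)] (Pajor and Tomczak-Jaegermann \cite{PT}) We have
\[
c_n(id:X\to H)\lesssim n^{-1/2}\,\E\sup_{x\in U_X}|\la x,G\ra| .
\]
\item[(F7)] (Chevet, see \cite{TJ}) If $y_1,\dots,y_n$ lie in a normed space $Y$, then the injective tensor norm on $Y\otimes X$ satisfies
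\[
\E\Big\|\sum_iy_i\otimes G^i\Big\|\lesssim\sup_{|\lambda|\le1}\Big\|\sum_i\lambda_iy_i\Big\|\,\E\|G\|_X+\|id:H\to X\|\,\E\Big\|\sum_ig_iy_i\Big\| .
\]
\end{description}

We write $V_N^{p,q}$ for $V_N:L_p\to L_q$, and $J_N^{p,q}$ for the identity from $(\cT_N,\|\cdot\|_p)$ to $(\cT_N,\|\cdot\|_q)$. Obvious factorizations and (F1) give
\begin{equation}\label{VJ}
s_n(V_N^{p,q})\lesssim s_n(J_{2N}^{p,q}),\qquad s_n(J_N^{p,q})\lesssim s_n(V_{N'}^{p,q})\quad(N'\ge N),
\end{equation}
where the second estimate is claimed for $e_n,c_n,x_n,b_n$. Since $V_N$ is self-adjoint and has finite rank,
\begin{equation}\label{dual}
d_n(V_N^{p,q})=c_n(V_N^{q',p'}).
\end{equation}
The substitution $(p,q)\mapsto(q',p')$ interchanges the rows $c_n$ and $d_n$ of the table.

\subsection{Estimates from above}

\begin{proposition}\label{up}
Let $s_n$ be one of $e_n,a_n,c_n,d_n,x_n$, with $(p,q)\ne(1,\infty)$ in the case of $a_n$. For every $\varepsilon>0$ we have
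\[
s_n(V_N^{p,q})\lesssim\kappa^fM^g,\qquad M:=(N^d/n)^{1+\varepsilon},\quad n\in\N .
\]
If \eqref{H} holds, this is true with $\varepsilon=0$ and for all $p,q$.
\end{proposition}

\begin{proof}
By Lemma \ref{nik} we may assume $f<\gamma$. Except for entropy numbers we may also assume $n\lesssim N^d$, since otherwise the numbers vanish. Then $N^d/n\lesssim M$. We use \eqref{growth} and \eqref{VJ} without further mention.

{\it Step 1.} We show that $\cT_N$ has a subspace of codimension less than $n$ on which
\begin{equation}\label{kashin}
\|x\|_2\lesssim M^{1/2}\|x\|_1 .
\end{equation}
Under \eqref{H} this follows from (F6) and Proposition \ref{gauss}. In general we use the standard truncation. Let $R\ge2$ and $\|x\|_X=\max(\|x\|_1,\|x\|_2/R)$. For $r=2+\log R$, H\"older's inequality gives $\|x\|_{r'}\le R^{2/r}\|x\|_X\lesssim\|x\|_X$. By (F6) and \eqref{gauss-r},
\[
\|x\|_2\le C\,(N^dn^{-1}\log R)^{1/2}\,\|x\|_X
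\]
on a subspace of codimension less than $n$. If $R=C_\varepsilon M^{1/2}$ with $C_\varepsilon$ large, the factor on the right is at most $R/2$. This forces $\|x\|_2\le R\|x\|_1$.

{\it Step 2. Gelfand and Kolmogorov numbers.} For $c_n$, the assumption $f<\gamma$ means $p<\min(q,2)$. If $q\le2$, then $f=0$ and $\|x\|_q\le\|x\|_p^{1-2g}\|x\|_2^{2g}$. If $q>2$, then $g=\frac12$ and $\|x\|_q\lesssim\kappa^f\|x\|_2$ on $\cT_N$. In both cases \eqref{kashin} gives the claim. For $d_n$ use \eqref{dual}.

{\it Step 3. Entropy numbers.} By Step 2 and (F4), both $e_n(V_N^{1,2})$ and $e_n(V_N^{2,\infty})$ are $\lesssim M^{1/2}$ for all $n$. From $V_N=V_{2N}V_N$ and (F2) we get $e_n(V_N^{1,\infty})\lesssim M$. Now (F3) yields $e_n(V_N^{p,q})\lesssim M^\gamma$.

{\it Step 4. Weyl numbers.} Let $A:\ell_2\to\cT_{2N}$ satisfy $\|A:\ell_2\to L_p\|\le1$.

Suppose first that $p<\min(q,2)$. By (F1) and Step 3 we have $\|A\lambda\|_2\lesssim M^{1/p-1/2}|\lambda|$ on a subspace of codimension less than $n$. On this subspace $\|A\lambda\|_q\lesssim\kappa^fM^g|\lambda|$. This follows from Lemma \ref{nik} if $q\ge2$, and from H\"older's inequality between $L_p$ and $L_2$ if $q<2$.

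The other case is $p>\max(q,2)$. By Lemma \ref{frame}(ii), $\|A\lambda\|_2\lesssim(M\kappa^{2/p-1})^{1/2}|\lambda|$ on a subspace of codimension less than $n$. For $q\le2$ this is the claim. For $2<q<p$ we apply $\|x\|_q\le\|x\|_2^{2g}\|x\|_p^{1-2g}$.

{\it Step 5. Approximation numbers.} Now $p<2<q$ and $g=\frac12$. Put
\[
r_1=\kappa^{1/p-1/2},\quad r_2=\kappa^{1/2-1/q},\quad w_1=\E\|G_N\|_{p'},\quad w_2=\E\|G_N\|_q
\]
and $m=(N^d/n)^{1/2}$. Note that $\kappa^f=\max(r_1,r_2)$. We have
\begin{equation}\label{wr}
w_1r_2+w_2r_1\lesssim N^{d/2}\kappa^f .
\end{equation}
Under \eqref{H} this follows from Proposition \ref{gauss}. If $(p,q)\ne(1,\infty)$, it follows from \eqref{gauss-r}. For instance, for $q=\infty$ and $p>1$ we have $r_1\log^{1/2}(2\kappa)\lesssim r_2$.

Let $G^i,\tilde G^i$ be independent copies of $G_N$. The operator $A=\frac1n\sum_{i=1}^n\la\cdot,G^i\ra G^i$ on $\cT_N$ has rank at most $n$, and its mean is the identity. We subtract an independent copy and replace each pair $(G^i,\tilde G^i)$ by $(G^i\pm\tilde G^i)/\sqrt2$. Then we apply (F7) twice, first conditionally on the $G^i$. In the norm from $L_p$ to $L_q$ this gives
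\[
\E\|J_N^{p,q}-A\|\le\frac2n\,\E\Big\|\sum_{i=1}^n\la\cdot,G^i\ra\tilde G^i\Big\|
\lesssim\frac{(w_1+\sqrt n\,r_1)\,w_2+\sqrt n\,w_1r_2}{n}.
\]
By \eqref{wr} the right-hand side is $\lesssim m\kappa^f\big(1+m/\min(r_1,r_2)\big)$. So $a_{n+1}(J_N^{p,q})\lesssim m\kappa^f$ if $m\le\min(r_1,r_2)$. If $m\gtrsim\min(r_1,r_2)$, which includes $n=1$, then already $\|J_N^{p,q}\|\lesssim r_1r_2\lesssim m\kappa^f$.
\end{proof}

\subsection{Estimates from below}

\begin{proposition}\label{low}
There is $c>0$ such that the following holds for each of the six quantities.

{\rm (i)} If $n\le cN^d$, then $s_n(V_{10N}^{p,q})\gtrsim\kappa^f$.

{\rm (ii)} Assume \eqref{H} and $f<\gamma$. If $n\le cN^d\kappa^{-h}$, then $s_n(V_{10N}^{p,q})\gtrsim\kappa^\gamma$.
\end{proposition}

\begin{proof}
Let $D=\dim\cT_N$. Since $V_N=V_{10N}V_N$, a lower bound for $V_N$ suffices. For $e_n,c_n,x_n,b_n$, so does a lower bound for $J_N$ or $J_{10N}$, by \eqref{VJ}.

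{\it Step 1. Proof of {\rm(i)} for $x_n$ and $b_n$.} Let $n\le D/2$. We use the bound $\|J_N^{2,p}\|\lesssim\kappa^{(1/2-1/p)_+}$.

If $q\le2$, then by \eqref{kashin} there is a subspace of dimension at least $D/2$ on which $\|x\|_2\lesssim\|x\|_q$. Hence both $x_n(J_N^{p,q})$ and $b_n(J_N^{p,q})$ are $\gtrsim\kappa^{-(1/2-1/p)_+}=\kappa^{f_0}$.

Let $q>2$. We apply Lemma \ref{frame}(ii) with $r=q$ to the inclusion of an arbitrary subspace of $\cT_N$ of dimension at least $D/2$. This gives $c_n(J_N^{2,q})\gtrsim\kappa^{1/2-1/q}$, and so $x_n(J_N^{p,q})\gtrsim\kappa^{f_0}$. Moreover, $\|x\|_q\gtrsim\kappa^{\min(f_0,0)}\|x\|_p$ on all of $\cT_N$ by Lemma \ref{nik}. This is the estimate for $b_n$.

{\it Step 2. Proof of {\rm(i)} for the other quantities.} The operator $V_N^3$ is the identity on $\cT_N$. By (F2) and Proposition \ref{up},
\[
1\lesssim e_D(V_N^{1,2})\,e_D(V_N^{\infty,1})\,e_D(V_N^{2,\infty})\lesssim e_D(V_N^{\infty,1})\le e_D(V_N^{p,q}).
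\]
Next, (F4) with $a=1$ gives $D\lesssim n+D\,c_n(V_N^{\infty,1})$. Thus $c_n(V_N^{p,q})\gtrsim1$ for $n\le cN^d$. Together with $c_n\ge x_n$ this settles $c_n$. For $d_n$ use \eqref{dual}, and for $a_n$ use $a_n\ge\max(c_n,d_n)$.

{\it Step 3. Proof of {\rm(ii)} for $e_n,x_n,b_n$ if $p<q$.} Here $h=1$. Define $A:L_2\to\cT_{10N}$ and $B:\cT_{10N}\to L_2$ by
\[
A\zeta=V_{5N}(\zeta\xi),\qquad Bx=x\xi .
\]
The $l$-th Fourier coefficient of $\zeta\xi$ is $\la\zeta,W_l\xi\ra$, so $BA=\Omega$. Since $\|\zeta\xi\|_1\le\|\zeta\|_2$, Lemma \ref{nik} gives $\|A\zeta\|_p\lesssim\kappa^{1-1/p}\|\zeta\|_2$. It also gives $\|Bx\|_2\le\|x\|_\infty\lesssim\kappa^{1/q}\|x\|_q$. By Lemma \ref{omega}(i) and (F1),
\begin{equation}\label{row}
s_n(J_{10N}^{p,q})\gtrsim\kappa^{\gamma-1}s_n(\Omega)\gtrsim\kappa^\gamma,\qquad n\le cN^d/\kappa .
\end{equation}

{\it Step 4. Proof of {\rm(ii)} for $x_n,b_n$ if $p>\max(q,2)$.} Here $h=1-2/p$ and $\gamma=0$. We use the Gaussian form of Dvoretzky's theorem. Let $A\lambda=\sum_{i=1}^n\lambda_iG^i$ with independent copies $G^i$ of $G_N$. By (F7) and Proposition \ref{gauss},
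\[
\E\|A:\ell_2^n\to L_p\|\lesssim N^{d/2}+(n\kappa^h)^{1/2}\lesssim N^{d/2}.
\]
If $c$ is small, the least singular value of a Gaussian $D\times n$ matrix is $\gtrsim D^{1/2}$ with probability at least $\frac12$. So there is an $n$-dimensional subspace of $\cT_N$ on which $\|x\|_p\lesssim\|x\|_2$. By H\"older's inequality, $\|x\|_2\lesssim\|x\|_1\le\|x\|_q$ on this subspace. Hence $x_n(J_N^{p,q})\gtrsim1$ and $b_n(J_N^{p,q})\gtrsim1$.

{\it Step 5. Proof of {\rm(ii)} for $d_n,c_n,a_n$.} For $d_n$ we have $q>\max(p,2)$ and $h=1-2/q$. Let $F\subset L_q$ with $\dim F<n$, and let $P_F$ be the orthogonal projection of $L_2$ onto $F$. We apply Lemma \ref{frame}(i) to an orthonormal basis of $F$ and find $y=z_{l,v}$ with $\|P_Fy\|_2^2\lesssim n\kappa N^{-d}$. Let $y_0\in F$ be a best approximation of $y$ in $L_q$. Then $\|y_0\|_2\le2\|y\|_q\lesssim\kappa^{1-1/q}$. By \eqref{z},
\[
\kappa\lesssim\|y\|_2^2\le|\la y-y_0,y\ra|+|\la y_0,P_Fy\ra|
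\lesssim\kappa^{1/q}\|y-y_0\|_q+\kappa\,(n\kappa^hN^{-d})^{1/2}.
\]
For small $c$ it follows that $\|y-y_0\|_q\gtrsim\kappa^{1-1/q}\gtrsim\kappa^\gamma\|y\|_p$. Since $V_{10N}y=y$, this is the claim for $d_n$. The claims for $c_n$ and $a_n$ follow from \eqref{dual} and $a_n\ge\max(c_n,d_n)$.
\end{proof}

\section{Proofs of the main results}\label{sec6}

We have $\|V_{10N}:L_p\to B^t_{p,u}\|\lesssim N^t$, and therefore
\begin{equation}\label{transfer}
s_n(id)\gtrsim N^{-t}\,s_n(V_{10N}^{p,q}).
\end{equation}

For the upper bounds let $s_n\ne b_n$, and put $\kappa_j=\kappa(2^j)$. Since $\Delta_j=V_{2^{j+1}}\Delta_j$,
\[
s_m(\Delta_j:B^t_{p,u}\to L_q)\lesssim2^{-jt}s_m(V_{2^{j+1}}^{p,q}),\qquad m\in\N .
\]
Under the hypotheses of each statement in Section \ref{sec2} we have $\sum_j2^{-jt}\kappa_j^\gamma<\infty$. So $id=\sum_j\Delta_j$ in operator norm.

By monotonicity and \eqref{growth} it is enough to estimate $s_{Cn}(id)$ for $n=2^{Jd}$ and a fixed integer $C$. The operator $\sum_{j\le J}\Delta_j$ has rank $\lesssim n$, so it contributes nothing for $a_n,c_n,d_n,x_n$. For entropy numbers, Proposition \ref{up}, (F2) and $V_N=V_{2N}V_N$ give
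\[
e_m(V_N^{p,q})\lesssim2^{-cm/N^d},\qquad m\gtrsim N^d .
\]
We use this on the level $j\le J$ with $m=\lceil2^{(J+j)d/2}\rceil$ and obtain $e_{Cn}(\sum_{j\le J}\Delta_j)\lesssim n^{-\sigma}$. This is within the claimed bounds, since $f=0$ for $e_n$.

By additivity, Lemma \ref{nik} and Proposition \ref{up}, it remains to estimate
\begin{equation}\label{sum}
\Sigma=\sum_{j>J}2^{-jt}\min\Big(\kappa_j^\gamma,\ \kappa_j^f\,(2^{jd}/n_j)^{g(1+\varepsilon)}\Big)
\end{equation}
for suitable $n_j\in\N$ with $\sum_{j>J}(n_j-1)\lesssim n$.

\medskip\noindent
{\bf Proof of Theorem \ref{main1}.}
The lower bound follows from \eqref{transfer}, Proposition \ref{low}(i) with $N\asymp n^{1/d}$, and \eqref{growth}.

In \eqref{sum} we take $n_j=\lceil n2^{-(j-J)d\delta}\rceil$ with $\delta>0$. By \eqref{growth}, $\kappa_j^f\lesssim\kappa_J^f\,2^{(j-J)df_+}$. If $\delta$ and $\varepsilon$ are small, we get
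\[
\Sigma\lesssim n^{-\sigma}\kappa_J^f\sum_{j>J}2^{-(j-J)d\,(\sigma-f_+-g(1+\delta)(1+\varepsilon))}\lesssim n^{-\sigma}\kappa_J^f .
\]

We turn to Bernstein numbers. If $p\le q$, the rows $b_n$ and $e_n$ of the table agree, and we use $b_n\le3e_n$. If $p>q$, the rows $b_n$ and $x_n$ agree, and we argue as in \cite[Section 3]{Ng}. By what has been proved and \eqref{growth},
\[
x_k(id)\lesssim(n/k)^{\sigma+1}\,n^{-\sigma}\kappa(n^{1/d})^f,\qquad k\le n .
\]
Now (F5) and $(n^n/n!)^{1/n}\le e$ give the claim.\qed

\medskip\noindent
{\bf Proof of Theorem \ref{main2}.}
Since $\beta<1$, condition \eqref{H} holds. By \eqref{transfer} and Proposition \ref{low}(i), $s_n(id)\gtrsim n^{-(\sigma-\beta f)}$. If $f=\gamma$, this exponent is $\alpha(\beta)$. If $f<\gamma$, we also apply Proposition \ref{low}(ii) with $N^{d(1-\beta h)}\asymp n$ and get
\[
s_n(id)\gtrsim n^{-(\sigma-\beta\gamma)/(1-\beta h)} .
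\]
This proves the lower bound.

In \eqref{sum} we may take $\varepsilon=0$. If $\sigma>\beta f+g$, the previous choice of the $n_j$ yields $\Sigma\lesssim n^{-(\sigma-\beta f)}$. Let $\sigma<\beta f+g$. Choose $K\ge J$ with $2^{Kd(1-\beta h)}\asymp n$. Put $n_j=\lceil n2^{-(K-j)d\delta}\rceil$ for $J<j\le K$ and $n_j=1$ for $j>K$. For small $\delta$, the two resulting geometric sums give
\[
\Sigma\lesssim n^{-g}\,2^{-Kd(\sigma-\beta f-g)}+2^{-Kd(\sigma-\beta\gamma)}\asymp n^{-(\sigma-\beta\gamma)/(1-\beta h)},
\]
where we used $f+gh=\gamma$. In both cases $\Sigma\lesssim n^{-\alpha(\beta)}$. Bernstein numbers are handled as in the previous proof.\qed

\medskip\noindent
{\bf Proof of Corollary \ref{main3}.}
{\it Step 1.} The function $\nu$ depends only on the entries $\theta_{ij}$, $i<j$, modulo $1$. Let these be independent and uniformly distributed in $[0,1]$. Let $\Phi_N$ be the Fej\'er kernel on $\T^d$ of order $\lceil N/4\rceil$. It is non-negative, and it is $\gtrsim N^d$ within distance $1/N$ of the origin. Hence
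\[
\nu(N)\lesssim N^{-d}\sum_{|k|\le N}\Phi_N(\theta k).
\]
The mean of $e^{2\pi i\la l,\theta k\ra}$ vanishes unless $k$ and $l$ are linearly dependent. The number of such pairs with $|k|,|l|\lesssim N$ is
\[
\lesssim N^d+\sum_{0<|k|\lesssim N}(N/|k|)^2\lesssim N^d\log(2N).
\]
So $\E\,\nu(N)\lesssim\log(2N)$. By the Borel--Cantelli lemma along $N=2^j$ and by \eqref{count}, $\nu(N)\lesssim\log^3(2N)$ for almost every $\theta$.

For such $\theta$, condition \eqref{H} holds and $\kappa(N)=N^{d/2+o(1)}$. In the proof of Theorem \ref{main2}, the factors $N^{o(1)}$ are absorbed by an arbitrarily small change of $\sigma$, and this change can be chosen to avoid the limiting value. Since $\alpha$ is continuous in $\sigma$, (i) follows.

{\it Step 2.} In (ii), condition \eqref{H} holds and $f\ge0$. So the upper estimate in the proof of Theorem \ref{main2} uses only $\kappa(N)\lesssim N^{d\beta}$. This is true for all $\beta>\bar\beta$, and we let $\beta$ tend to $\bar\beta$, decreasing $\sigma$ slightly if necessary. For the converse we apply \eqref{transfer} and Proposition \ref{low} along a sequence of $N$ with $\kappa(N)=N^{d\bar\beta+o(1)}$.

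{\it Step 3.} Let $d=2$. Then $\Gamma$ is the orthogonal sum of two isometric copies of a planar lattice of determinant one. The number of points of such a lattice in the unit disc is equivalent to the reciprocal length of its shortest vector. Therefore
\[
\kappa(N)\asymp\frac{N^2}{\min_{k\in\N}\big(k+N^2\dist(k\theta_{12},\Z)\big)} .
\]
For $\mu'>\mu$ we have $\dist(k\theta_{12},\Z)\gtrsim k^{1-\mu'}$, so the minimum is $\gtrsim N^{2/\mu'}$. For $1<\mu'<\mu$ there are infinitely many $k$ with $\dist(k\theta_{12},\Z)\le k^{1-\mu'}$, and for $N^2=k^{\mu'}$ the minimum is at most $2N^{2/\mu'}$. Hence $\bar\beta=1-1/\mu$.\qed

\end{document}
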